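\documentclass[a4paper,11pt]{elsarticle}
\usepackage{fullpage,microtype}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage{cleveref}

\declaretheorem[name=Theorem]{thm}
\newtheorem{proposition}{Proposition}
\crefname{thm}{Theorem}{Theorems}
\Crefname{thm}{Theorem}{Theorems}

\begin{document}

\begin{frontmatter}
\title{A short proof of the sharp eigenvalue bound for convex subgraphs of homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Jarret and Jordan: the spectral gap of a strongly convex subgraph of an invariant homogeneous graph is at least that of the path with the same diameter. The proof evaluates the eigenvalue equation at a single pair of vertices. We pair the neighbors of these two vertices, exchange two partners, and apply the addition formula for the sine. The argument is self-contained and needs convexity only for paths of length two.
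\end{abstract}
\end{frontmatter}

\section{Introduction}
In this paper, we revisit a lower bound for the spectral gap of a graph in terms of its diameter. The combinatorial Laplacian $L$ of a finite connected graph is positive semidefinite and vanishes only on constants. Its spectral gap $\lambda_1(L)$ is its least positive eigenvalue.

The graphs we consider lie inside an \textit{invariant homogeneous} graph $G$, such as a Cayley graph whose generating set is closed under conjugation. (Definitions are in \Cref{ssec:IHG}.) They are \textit{strongly convex}, meaning that they contain every shortest path of $G$ between two of their vertices. Chung and Yau \cite{CY} bounded the normalized Neumann eigenvalues of such subgraphs below by $1/(8kD^2)$, where $k$ is the degree and $D$ the diameter. For the combinatorial Laplacian, Jarret and Jordan \cite[Theorem 1]{JJ} found the sharp estimate, which we reprove in \Cref{sec:convex}:

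\begin{restatable}{thm}{graphbound}\label{thm:bound}
If $S$ is a finite strongly convex subgraph of an invariant homogeneous graph and $S$ has diameter $D\geq 1$, then its combinatorial Laplacian satisfies
\begin{equation*}
\lambda_1(L)\geq 2\left(1-\cos\left(\frac{\pi}{D+1}\right)\right).
\end{equation*}
\end{restatable}

To our knowledge, the only earlier proofs are the two in \cite{JJ}, which adapt the method of Andrews and Clutterbuck \cite{AC11,AC13}. The shorter one avoids the heat equation, but both rest on the same six propositions. These introduce the modulus of continuity of an eigenvector, determine the signs of the boundary terms, and decide which generators may be discarded. Four boundary cases then give a difference inequality at every distance with the parity of $D$. Finally, these inequalities are combined in a quadratic form and compared with the spectrum of a path.

Two changes remove most of this work. First, we replace each missing neighbor of a boundary vertex by the vertex itself. The geometry then reduces to one observation about a single edge, which involves no eigenvector (\Cref{prop:pair}), and the boundary plays no further part. Second, we rescale the eigenvector until its differences touch a fixed sine function of the distance, and work only at the pair of vertices where they touch. One inequality then suffices. We need no system of difference inequalities, parity classes, quadratic form, or knowledge of the spectrum of the path.

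The ingredients have precedents. Working at a touching pair is the elliptic form of the Andrews--Clutterbuck method, due to Ni \cite{Ni}, and the quotient we maximize is a discrete version of the one used on manifolds by Zhang and Wang \cite{ZW}. Moving both ends of a shortest path inward, while the other steps are taken in parallel, is the reflection coupling that Chen and Wang \cite{CW} applied to eigenvalues. On graphs, that move and the use of convexity to control a step leaving $S$ already occur in \cite[Propositions 2 and 6]{JJ}. Building a pairing one edge at a time is the path coupling idea of Bubley and Dyer \cite{BD}. Our contribution is the short proof that results from combining them. It relies on none of the cited results.

\section{Preliminaries}
In \Cref{ssec:IHG} we record the one consequence of invariance and the one consequence of convexity that we need. In \Cref{ssec:L} we write the Laplacian in a form that is the same at interior and boundary vertices.

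\subsection{Invariant homogeneous graphs}\label{ssec:IHG}
Let $G$ be a connected simple graph, with adjacency written $\sim$. It is \textit{homogeneous}, with edge generating set $\mathcal{K}$, if a group acts transitively on its vertices and $\mathcal{K}=\mathcal{K}^{-1}$ is a finite subset of the group such that the neighbors of every vertex $v$ are exactly the vertices $av$ with $a\in\mathcal{K}$. It is \textit{invariant} if $a\mathcal{K}a^{-1}=\mathcal{K}$ for all $a\in\mathcal{K}$. In that case, the identity $a(bx)=(aba^{-1})(ax)$ shows:
\begin{enumerate}
\item[(I)] For $a\in\mathcal{K}$, the map $z\mapsto az$ is a bijection from the neighbors of $x$ to the neighbors of $ax$.
\end{enumerate}
In particular, all vertices of $G$ have the same degree, which we call $k$.

A strongly convex subgraph $S$ is connected and induced. We write $d$ for the distance in $S$, which agrees with the distance in $G$. A path of length two between distinct nonadjacent vertices is a shortest path, so:
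\begin{enumerate}
\item[(C)] Two vertices of $S$ with a common neighbor outside $S$ are equal or adjacent.\footnote{A second formulation of strong convexity appears in \cite{JJ}: if $v\notin V(S)$ and $av,bv\in V(S)$ for distinct $a,b\in\mathcal{K}$, then $b^{-1}a\in\mathcal{K}$. It also implies (C), since $ab^{-1}=a(b^{-1}a)a^{-1}\in\mathcal{K}$ carries $bv$ to $av$.}
\end{enumerate}

\subsection{Graph Laplacians}\label{ssec:L}
For $x\in V(S)$, list the $k$ neighbors of $x$ in $G$ and replace each one lying outside $S$ by $x$ itself. We call the result $x_1,\dots,x_k$ the \textit{list} of $x$. Its entries lie in $S$, within distance $1$ of $x$. The combinatorial Laplacian of $S$ acts on $u:V(S)\to\mathbb{R}$ by
\begin{equation}\label{eq:L}
Lu(x)=\sum_{\substack{z\in V(S)\\ z\sim x}}\bigl(u(x)-u(z)\bigr)=\sum_{i=1}^{k}\bigl(u(x)-u(x_i)\bigr).
\end{equation}
The second equality holds because the copies of $x$ contribute zero, and it holds for every ordering of the list.\footnote{If several generators lead to the same neighbor, one may prefer to count that neighbor once for each of them. The proof is unchanged, because $b\mapsto aba^{-1}$ permutes $\mathcal{K}$ and so (I) respects these multiplicities.}

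\section{Main Results}
\subsection{Strongly convex subgraphs of invariant homogeneous graphs}\label{sec:convex}
We first show that two lists can be paired without increasing distance.

\begin{proposition}\label{prop:pair}
For any $x,y\in V(S)$, the lists of $x$ and $y$ can be ordered so that $d(x_i,y_i)\leq d(x,y)$ for all $i$.
\end{proposition}
\begin{proof}
Pairings can be composed along a shortest path in $S$, so by the triangle inequality we may assume that $y=ax$ with $a\in\mathcal{K}$. Using (I), pair the entry coming from $z\sim x$ with the entry coming from $az\sim y$. If $z$ and $az$ are both inside or both outside $S$, the pair is $(z,az)$ or $(x,y)$, which is an edge of $S$. Otherwise the pair is $(z,y)$ or $(x,az)$. The replaced vertex is then a common neighbor outside $S$, and (C) applies.
\end{proof}

\graphbound*
\begin{proof}
Put $\theta=\pi/(D+1)$ and $\varphi(r)=\sin(r\theta/2)$. The function $\varphi$ is odd, increases strictly on $[0,D+1]$, and satisfies
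\begin{equation}\label{eq:phi}
\varphi(D+2)=\varphi(D),\qquad \varphi(r-2)+\varphi(r+2)=2\cos\theta\,\varphi(r).
\end{equation}

Let $u$ be a real eigenvector for $\lambda=\lambda_1(L)$. Since $u$ is not constant, we can scale it so that
\begin{equation*}
\max_{p\neq q\in V(S)}\frac{u(q)-u(p)}{\varphi(d(p,q))}=1.
\end{equation*}
Let $(p,q)=(x,y)$ attain the maximum and put $s=d(x,y)$, so that $u(y)-u(x)=\varphi(s)>0$. No distance exceeds $D$, so for integers $r$,
\begin{equation}\label{eq:barrier}
u(q)-u(p)\leq\varphi(d(p,q))\leq\varphi(r)\quad\text{whenever } d(p,q)\leq r\leq D+2.
\end{equation}
On a shortest path from $x$ to $y$, let $x'$ be the vertex after $x$ and $y'$ the vertex before $y$. Then
\begin{equation}\label{eq:inward}
u(y')-u(x')\leq\varphi(s-2).
\end{equation}
For $s\geq2$ this follows from \eqref{eq:barrier}, and for $s=1$ both sides equal $-\varphi(1)$.

Order the lists of $x$ and $y$ as in \Cref{prop:pair}, numbering the pairs so that $x_1=x'$. If $y_1\neq y'$, exchange the entries $y_1$ and $y'$ in the list of $y$. Now the first pair is $(x',y')$, and at most one other pair has changed. By \eqref{eq:L},
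\begin{equation*}
-\lambda\varphi(s)=Lu(x)-Lu(y)=\sum_{i=1}^{k}\bigl(u(y_i)-u(x_i)-\varphi(s)\bigr).
\end{equation*}
The first term is at most $\varphi(s-2)-\varphi(s)$ by \eqref{eq:inward}. The other changed pair, if there is one, is at distance at most $s+2$ by the triangle inequality, so its term is at most $\varphi(s+2)-\varphi(s)$ by \eqref{eq:barrier}. This bound is nonnegative, also by \eqref{eq:barrier}, so we may include it in either event. All remaining pairs are at distance at most $s$, so their terms are at most $0$. Hence
\begin{equation*}
-\lambda\varphi(s)\leq\varphi(s-2)+\varphi(s+2)-2\varphi(s)=-2(1-\cos\theta)\,\varphi(s),
\end{equation*}
and dividing by $-\varphi(s)$ gives $\lambda\geq2(1-\cos\theta)$.
\end{proof}

\subsection{Example 1: Path graphs}
The same function $\varphi$ shows that the bound cannot be improved. Take $G=\mathbb{Z}$ with generators $\pm1$, let $S$ be the path on $\{0,\dots,D\}$, and put $u(n)=\varphi(2n-D)$. By \eqref{eq:phi},
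\begin{equation*}
u(n-1)+u(n+1)=2\cos\theta\,u(n),\qquad u(-1)=u(0),\qquad u(D+1)=u(D).
\end{equation*}
Thus $Lu=2(1-\cos\theta)u$ on $S$, and equality holds in \Cref{thm:bound} for every $D$.

\subsection{Example 2: Hypercube graphs}
The well-known bound $\lambda_1(L)\geq2$ for the hypercube, recovered in \cite[Theorem 2]{JJ}, also needs just one pair of vertices. Here the argument is the standard Lipschitz contraction estimate (\emph{cf.} \cite{Ollivier}). Let $\mathcal{K}$ consist of the coordinate flips, let $u$ be an eigenvector for $\lambda_1(L)$, and choose adjacent vertices $x$ and $y=ax$ maximizing $m=u(y)-u(x)>0$. Then
\begin{equation*}
-\lambda_1(L)\,m=\sum_{b\in\mathcal{K}}\bigl(u(by)-u(bx)-m\bigr)\leq-2m,
\end{equation*}
because no term is positive and the term $b=a$ equals $-2m$.

\section{Discussion and Future Work}
Our proof applies to every finite connected induced subgraph satisfying (C), with $d$ and $D$ measured inside $S$. This class is strictly larger than the class of strongly convex subgraphs. For example, when $D\geq3$, a path with $D$ edges in the cycle of length $D+3$ satisfies (C) but is not strongly convex.

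The host graph itself enters only through \Cref{prop:pair}. The bound therefore holds for any finite connected graph whose neighbor lists, padded to a common length with copies of the vertex, can be paired across each edge so that partners are equal or adjacent. Nonnegative Ollivier curvature \cite{Ollivier} asks only that distance not increase on average, and under that weaker hypothesis M\"unch \cite{Munch} proved $\lambda_1(L)\geq(\log2)/D^2$. Our estimate bounds each pair separately, and we do not know whether the constant of \Cref{thm:bound} persists in that setting.

\begin{thebibliography}{10}

\bibitem{JJ} M.~Jarret, S.~P.~Jordan, Modulus of continuity eigenvalue bounds for homogeneous graphs and convex subgraphs with applications to quantum Hamiltonians, J. Math. Anal. Appl. 452 (2017) 1269--1290. Statements are numbered as in arXiv:1506.08475.

\bibitem{CY} F.~R.~K.~Chung, S.-T.~Yau, A Harnack inequality for homogeneous graphs and subgraphs, Comm. Anal. Geom. 2 (1994) 627--640.

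\bibitem{AC11} B.~Andrews, J.~Clutterbuck, Proof of the fundamental gap conjecture, J. Amer. Math. Soc. 24 (2011) 899--916.

\bibitem{AC13} B.~Andrews, J.~Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue, Anal. PDE 6 (2013) 1013--1024.

\bibitem{Ni} L.~Ni, Estimates on the modulus of expansion for vector fields solving nonlinear equations, J. Math. Pures Appl. 99 (2013) 1--16. arXiv:1107.2351.

\bibitem{ZW} Y.~Zhang, K.~Wang, An alternative proof of lower bounds for the first eigenvalue on manifolds, arXiv:1605.07255 (2016).

\bibitem{CW} M.-F.~Chen, F.-Y.~Wang, Application of coupling method to the first eigenvalue on manifold, Sci. China Ser. A 37 (1994) 1--14.

\bibitem{BD} R.~Bubley, M.~Dyer, Path coupling: a technique for proving rapid mixing in Markov chains, in: Proc. 38th IEEE Symposium on Foundations of Computer Science, 1997, pp. 223--231.

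\bibitem{Ollivier} Y.~Ollivier, Ricci curvature of Markov chains on metric spaces, J. Funct. Anal. 256 (2009) 810--864.

\bibitem{Munch} F.~M\"unch, Non-negative Ollivier curvature on graphs, reverse Poincar\'e inequality, Buser inequality, Liouville property, Harnack inequality and eigenvalue estimates, arXiv:1907.13514 (2019).

\end{thebibliography}

\end{document}
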